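# Balls in CAT(κ) spaces carry CAT(−1) metrics: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lytchak and Stadler showed, using minimal discs, that an open ball in a CAT(κ) space, of radius less than $\pi/(2\sqrt\kappa)$ if $\kappa>0$, carries a complete CAT(−1) metric that is locally bilipschitz to the given one. We give a short proof that uses only curves and textbook comparison geometry. The metric is given by the formula for the hemisphere model of hyperbolic space, and the critical radius is allowed.

## 1. Introduction

As in [LS2], CAT(κ) spaces are complete. We assume neither local compactness nor extendability of geodesics.

**Theorem A.** *Let $(X,d)$ be CAT(κ), and let $O=B_R(o)$ be an open ball, with $R\le \pi/(2\sqrt\kappa)$ if $\kappa>0$. Put $\omega=\pi/(2R)$ and*
$$d'(x,y)=\inf_c\int\frac{\omega\,|c'(t)|}{\cos\big(\omega\, d(o,c(t))\big)}\,dt ,$$
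*where $c$ runs over Lipschitz paths in $O$ from $x$ to $y$, and $|c'|$ is the metric speed. Then $(O,d')$ is a complete CAT(−1) space, and the identity $(O,d)\to(O,d')$ is locally bilipschitz.*

We deduce this from the corresponding statement for the half-space model.

**Theorem B.** *Let $\gamma$ be a ray in a CAT(0) space $Z$. Put $b(z)=\lim_{t\to\infty}\big(t-d(z,\gamma(t))\big)$ and $H=\{b>0\}$. For $x,y\in H$ let*
$$\rho(x,y)=\inf_c\int\frac{|c'(t)|}{b(c(t))}\,dt ,$$
*where $c$ runs over Lipschitz paths in $H$ from $x$ to $y$. Then $(H,\rho)$ is a complete CAT(−1) space, and $\rho$ is locally bilipschitz to the metric of $Z$.*

For a round hemisphere and a Euclidean half-space these metrics are hyperbolic, so the bound −1 is sharp.

### Previous work

The existence of a metric $d'$ as in Theorem A, for $R<\pi/(2\sqrt\kappa)$ when $\kappa>0$, is the main theorem of Lytchak and Stadler [LS2, Theorem 1.1]. Their proof, which builds on [LS1], is the only one I know of. It makes two successive conformal changes, controlled by a general theorem on semiconvex conformal factors. That theorem rests on:

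- Sobolev and harmonic maps into metric spaces, and gradient flows;
- the solution of Plateau's problem and the intrinsic structure of minimal discs;
- Reshetnyak's theory of surfaces with subharmonic conformal factors;
- local-to-global theorems for upper curvature bounds.

The metric $\rho$ is an analogue of the quasihyperbolic metric. For upper curvature bounds of that metric on Euclidean domains, see [HM, IP].

### What is new

The main contribution is the proof, which uses none of the four ingredients above. Its geometric inputs are the basic facts in Section 2 and Berestovskii's theorem that the cone over a CAT(1) space is CAT(0). It also yields the one-step formula for $d'$, the critical radius, and Theorem B. I do not reprove the general conformal change theorem of [LS2], which is not needed here.

The idea is to average two $\rho$-geodesics issuing from a point, using the segments of $Z$. Since $b$ is concave, the averaged path is no longer than the two geodesics. This observation comes from the quasihyperbolic geometry of convex domains in Banach spaces; see Martio–Väisälä [MV] and Rasila–Talponen [RT]. We measure how much shorter the average is, and find that the saving forces geodesics to diverge at least at the hyperbolic rate.

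The rest follows the classical Riemannian route from the Gauss lemma and the Rauch estimate to triangle comparison. The variation in Lemma 4 is an elementary one-dimensional case of the gradient flow variations in [P, LS2].

## 2. Standard facts

Write $|xy|$ for the distance in $Z$. For $\tau\in[0,1]$, let $[x,y]_\tau$ be the point of the segment of $Z$ from $x$ to $y$ at distance $\tau|xy|$ from $x$. The CAT(0) inequality reads
$$|z\,[x,y]_\tau|^2\le(1-\tau)|zx|^2+\tau|zy|^2-\tau(1-\tau)|xy|^2. \tag{1}$$

**Quadrilaterals.** Any four points $x,y,y',x'$ of $Z$ have a *subembedding* [BH, II.1.11]. This is a quadrilateral $\bar x\bar y\bar y'\bar x'$ in $\mathbb R^2$ with the same four side lengths and with diagonals at least as long. Applying (1) to both segments bounds $|[x,y]_\tau\,[x',y']_\tau|^2$ by
$$(1-\tau)^2|xx'|^2+\tau^2|yy'|^2+\tau(1-\tau)\big(|xy'|^2+|x'y|^2-|xy|^2-|x'y'|^2\big),$$
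and in the plane this bound is an equality. Hence
$$|[x,y]_\tau\,[x',y']_\tau|\le\|(1-\tau)(\bar x'-\bar x)+\tau(\bar y'-\bar y)\|\le(1-\tau)|xx'|+\tau|yy'|. \tag{2}$$

**Detours.** *If a path from $x$ to $y$ stays at distance at least $\delta>0$ from $q=[x,y]_{1/2}$, then its length is at least $\pi\delta$.*

Indeed, the angles at $q$ between consecutive points $v,w$ of a subdivision add up to at least $\angle_q(x,y)=\pi$. Angle comparison gives $|vw|\ge2\delta\sin\frac12\angle_q(v,w)$; see [BH, I.1.14, II.1.7]. Now refine the subdivision.

**Busemann functions** [BH, II.8]. The function $b$ is concave and 1-Lipschitz, so $H$ is open and convex. From each $x$ there is a unique ray $s\mapsto\Phi_sx$ asymptotic to $\gamma$, and
$$|\Phi_sx\;\Phi_sy|\le|xy|,\qquad \lim_{s\to\infty}\big(|y\;\Phi_sx|-s\big)=b(x)-b(y),\qquad b(\Phi_sx)=b(x)+s .$$
By (1), the function $s\mapsto|y\;\Phi_sx|^2-s^2$ is convex. Its slope at infinity is $2(b(x)-b(y))$, so it is at most $|xy|^2+2s(b(x)-b(y))$. For $s\ge u$ we have $|\Phi_sx\;\Phi_uy|\le|y\;\Phi_{s-u}x|$. By symmetry it follows that, for all $s,u\ge0$,
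$$|\Phi_sx\;\Phi_uy|^2\le|xy|^2+2(s-u)\big(b(x)-b(y)\big)+(s-u)^2. \tag{3}$$

## 3. The metric ρ and its geodesics

**Lemma 1.** *For $x,y\in H$ and $\rho=\rho(x,y)$,*
$$e^{-\rho}\le\frac{b(y)}{b(x)}\le e^{\rho},\qquad 1-e^{-\rho}\le\frac{|xy|}{b(x)}\le e^\rho-1. \tag{4}$$

*Proof.* The first pair of inequalities follows from $|(\log b\circ c)'|\le|c'|/b(c)$. On a path starting at $x$ and parametrized by arc length $u$, we have $b(x)-u\le b\le b(x)+u$. The upper bound gives $\rho\ge\log(1+|xy|/b(x))$. If $|xy|<b(x)$, the lower bound applied to the segment gives $\rho\le-\log(1-|xy|/b(x))$. If $|xy|\ge b(x)$, the remaining inequality is trivial. ∎

Thus $\rho$ is a length metric, locally bilipschitz to the metric of $Z$, and the $\rho$-speed of a path is $|c'|_\rho=|c'|/b(c)$. On a $\rho$-bounded set, $b$ lies between two positive constants. So a $\rho$-Cauchy sequence is Cauchy in $Z$ and its limit lies in $H$. Hence $\rho$ is complete.

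From now on, *geodesic* means a shortest path for $\rho$ with unit $\rho$-speed. The notation $[x,y]_\tau$ still refers to segments of $Z$.

**Lemma 2.** *(a) If two paths $c_0,c_1$ are $L$-Lipschitz for $\rho$, then so is $c_\tau(t)=[c_0(t),c_1(t)]_\tau$.*

*(b) Any two points $x,y\in H$ are joined by a geodesic.*

*Proof.* (a) By (2) and the concavity of $b$, almost everywhere
$$|c_\tau'|\le(1-\tau)L\,b(c_0)+\tau L\,b(c_1)\le L\,b(c_\tau).$$

(b) Let $\mathcal A_n$ be the nonempty set of paths $[0,1]\to H$ from $x$ to $y$ that are $(\rho(x,y)+\frac1n)$-Lipschitz for $\rho$. By (4), all these paths are uniformly Lipschitz in $Z$. Put $E(c)=\int_0^1|x\,c(t)|^2dt$. The sequence $e_n=\inf_{\mathcal A_n}E$ is nondecreasing and bounded.

Choose $\sigma_n\in\mathcal A_n$ with $E(\sigma_n)\le e_n+\frac1n$. For $m\ge n$, the path $[\sigma_n,\sigma_m]_{1/2}$ lies in $\mathcal A_n$ by (a). So (1) gives
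$$\tfrac14\int_0^1|\sigma_n(t)\,\sigma_m(t)|^2dt\le\tfrac12\big(E(\sigma_n)+E(\sigma_m)\big)-e_n\longrightarrow0\qquad(n\to\infty).$$
Being uniformly Lipschitz, the paths $\sigma_n$ therefore converge uniformly. The limit lies in $H$ by (4), and it is $\rho(x,y)$-Lipschitz for $\rho$. ∎

## 4. Divergence of geodesics

Fix $p\in H$ and put $r=\rho(p,\cdot)$. The next inequality plays the role of the Gauss lemma.

**Lemma 3.** *Let $x$ lie on a geodesic from $p$ to $z$, with $s=\rho(x,z)\in(0,1]$. Let $y\in H$, $\tau\in(0,1]$ and $0\le a\le s/\tau$. If $r([x,y]_\tau)\le r(x)-a\tau$, then*
$$|zy|^2\ge(1-\tau)|xy|^2+b(z)^2\big(s^2+2as-11s^3/\tau\big).$$

*Proof.* Since $r(z)=r(x)+s$, we have $\rho(z,[x,y]_\tau)\ge s+a\tau$. Also $(1-e^{-u})^2\ge u^2-u^3$ on $[0,2]$, and $(e^u-1)^2\le u^2+3u^3$ on $[0,1]$. Hence (4) gives
$$|z\,[x,y]_\tau|^2\ge b(z)^2(s^2+2as\tau-8s^3),\qquad |zx|^2\le b(z)^2(s^2+3s^3).$$
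Insert these in (1) and divide by $\tau$. ∎

**Lemma 4.** *Let $c:[0,T]\to H$ be a geodesic, $\beta=b\circ c$ and $I(t)=\int_0^t\beta^2$. Then $\beta(t)\sinh t/I(t)$ is nonincreasing on $(0,T]$.*

*Proof.* Let $\eta\ge0$ be smooth with compact support in $(0,T)$, and let $\varepsilon>0$. The path $t\mapsto\Phi_{\varepsilon\eta(t)}c(t)$ has the same endpoints as $c$. By (3) and $|c'|=\beta$,
$$T\le\int_0^T\frac{\sqrt{\beta^2+2\varepsilon\eta'\beta'+\varepsilon^2\eta'^2}}{\beta+\varepsilon\eta}
=T+\varepsilon\int_0^T\Big(\frac{\eta'\beta'}{\beta^2}-\frac\eta\beta\Big)+O(\varepsilon^2).$$
So the Lipschitz function $h=1/\beta$ satisfies $h''\ge h$ in the sense of distributions.

The function $g=h\cosh t-h'\sinh t$ has derivative $(h-h'')\sinh t\le0$, so it agrees almost everywhere with a nonincreasing function. Since $(\beta\sinh t)'=g\beta^2$, the quotient $\beta(t)\sinh t/I(t)$ is the mean of $g$ over $[0,t]$ with weight $\beta^2$. This mean is nonincreasing. ∎

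The following Rauch-type estimate is the main step.

**Lemma 5.** *Let $c_0,c_1:[0,T]\to H$ be geodesics starting at $p$. Put $D(t)=|c_0(t)\,c_1(t)|$ and $\beta_i=b\circ c_i$, and choose $\lambda\ge1$ with $\lambda^{-1}\le\beta_1/\beta_0\le\lambda$ on $[0,T]$. Then $D$ is nondecreasing, and*
$$D(t)\le D(T)\left(\frac{\beta_0(t)\sinh t}{\beta_0(T)\sinh T}\right)^{1/\lambda^5}\qquad(0<t\le T). \tag{5}$$
*In particular, geodesics are determined by their endpoints.*

*Proof.* Put $c_\tau=[c_0,c_1]_\tau$ and $I(t)=\int_0^t\beta_0^2$. The function $D$ is Lipschitz, and $D'=0$ almost everywhere on $\{D=0\}$.

*Step 1: a planar picture.* Fix $t\in(0,T)$ such that $D(t)>0$ and $D'(t)$ exists. In Steps 1 and 2, functions are evaluated at $t$. For small $s>0$, take a subembedding of
$$x=c_0(t),\quad y=c_1(t),\quad y'=c_1(t+s),\quad x'=c_0(t+s),$$
placed so that $\bar y-\bar x=De$ for a fixed unit vector $e$. By (4), $|xx'|=s\beta_0+o(s)$ and $|yy'|=s\beta_1+o(s)$. So there are unit vectors $v_0,v_1\in\mathbb R^2$ such that, along some sequence $s\to0$,
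$$\bar x'-\bar x=s\beta_0v_0+o(s),\qquad \bar y'-\bar y=s\beta_1v_1+o(s).$$
Put $k_0=-\langle v_0,e\rangle$ and $k_1=\langle v_1,e\rangle$. From $D(t+s)=\|\bar y'-\bar x'\|$ and (2) we get
$$D'=\beta_0k_0+\beta_1k_1,\qquad |c_\tau'|\le\|(1-\tau)\beta_0v_0+\tau\beta_1v_1\|, \tag{6}$$
the latter whenever the speed $|c'_\tau|$ exists at $t$.

We claim that, for every $a\ge0$,
$$r(c_\tau(t))\le t-a\tau(1-\tau)\ \text{ for all }\tau\in[0,1]\quad\Longrightarrow\quad k_i\ge \frac{a\beta_i}D\ \ (i=0,1). \tag{7}$$
To see this, apply Lemma 3 with $z=x'$, $\tau=s^{3/2}$, and $a(1-\tau)$ in place of $a$. It gives the first inequality in
$$D^2+2a\beta_0^2s-o(s)\le|x'y|^2\le\|\bar x'-\bar y\|^2=D^2+2D\beta_0k_0s+o(s).$$
This proves (7) for $i=0$. The case $i=1$ is symmetric.

*Step 2: the averaged paths are slow.* By Lemma 2(a), the hypothesis of (7) holds with $a=0$. So $k_0,k_1\ge0$, and hence $D'\ge0$. It follows that $D$ is nondecreasing. Moreover,
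$$\|v_1-v_0\|\ge k_0+k_1\ge \frac{D'}{\lambda\beta_0}.$$
The number $m=(1-\tau)\beta_0+\tau\beta_1$ satisfies $m\le b(c_\tau)$ and $m^2\le\lambda\beta_0\beta_1$. By (6),
$$|c_\tau'|_\rho^2\le\frac{m^2-\tau(1-\tau)\beta_0\beta_1\|v_1-v_0\|^2}{m^2}\le1-\frac{\tau(1-\tau)}{\lambda^3}\,\frac{D'^2}{\beta_0^2}.$$

*Step 3: integration.* For each $\tau$, the resulting bound on $|c'_\tau|_\rho$ holds almost everywhere on $[0,T]$, since on $\{D=0\}$ it reduces to Lemma 2(a). Using $\sqrt{1-u}\le1-u/2$, and then the Cauchy–Schwarz inequality with $D(0)=0$, we obtain for all $t>0$ and all $\tau$
$$r(c_\tau(t))\le t-\frac{\tau(1-\tau)}{2\lambda^3}\int_0^t\frac{D'^2}{\beta_0^2}\le t-\tau(1-\tau)\frac{D(t)^2}{2\lambda^3I(t)}.$$
So (7) applies with $a=D^2/(2\lambda^3I)$. Together with (6), it gives almost everywhere
$$D'\ge\frac{(\beta_0^2+\beta_1^2)\,D}{2\lambda^3I}\ge\frac1{\lambda^5}\,\frac{I'}{I}\,D.$$
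Thus $D/I^{1/\lambda^5}$ is nondecreasing on $(0,T]$, and (5) follows from Lemma 4. ∎

For $0<t\le r(y)$, let $P_ty$ be the point at $\rho$-distance $t$ from $p$ on the geodesic from $p$ to $y$.

**Lemma 6.** *Let $t>0$, and let $\sigma$ be a Lipschitz path in $\{r\ge t\}$, defined on a compact interval. Then $P_t\circ\sigma$ is Lipschitz, and almost everywhere*
$$\big((r\circ\sigma)'\big)^2+\frac{\sinh^2(r\circ\sigma)}{\sinh^2t}\,|(P_t\circ\sigma)'|_\rho^2\le|\sigma'|_\rho^2. \tag{8}$$

*Proof.* Take points $y,z$ on $\sigma$ with $T=r(y)\le r(z)$ and with $\varepsilon=\rho(y,z)$ small. The implied constants below depend only on $p$, $t$ and $\sigma$. Put $x=P_Tz$ and $s=r(z)-r(y)$. Then $\rho(x,z)=s\le\varepsilon$ and $\rho(x,y)\le2\varepsilon$.

By Lemma 2(a), $r([x,y]_\tau)\le T$ for all $\tau$. Lemma 3 with $a=0$ and $\tau=\sqrt s$ gives
$$|zy|^2\ge(1-11\sqrt s)\big(|xy|^2+b(z)^2s^2\big),$$
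which is also true if $s=0$. By (4), this implies
$$s^2+\rho(x,y)^2\le\big(1+O(\sqrt\varepsilon)\big)\varepsilon^2. \tag{9}$$

Now apply Lemma 5 to the geodesics from $p$ to $x$ and to $y$. Along them, $b$ lies between fixed positive constants, and $D\le|xy|=O(\varepsilon)$. Since $b$ is 1-Lipschitz, we may take $\lambda=1+O(\varepsilon)$. The fraction in (5) stays in a fixed compact subset of $(0,\infty)$, so replacing the exponent by 1 costs a factor $1+O(\varepsilon)$. Since $P_tx=P_tz$, (4) and (5) give
$$\rho(P_ty,P_tz)\le\big(1+O(\varepsilon)\big)\frac{\sinh t}{\sinh T}\,\rho(x,y).$$
Combining this with (9) yields
$$\big(r(z)-r(y)\big)^2+\frac{\sinh^2r(y)}{\sinh^2t}\,\rho(P_ty,P_tz)^2\le\big(1+O(\sqrt\varepsilon)\big)\rho(y,z)^2 .$$
Both assertions follow. ∎

## 5. Proof of Theorem B

Only the triangle comparison remains. Take a geodesic triangle $xyz$ in $(H,\rho)$ and an interior point $p$ of the side $xy$. Put $A=\rho(p,x)$, $B=\rho(p,y)$ and $C=\rho(p,z)$. We show that
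$$\sinh B\,\cosh\rho(x,z)+\sinh A\,\cosh\rho(y,z)\ge\sinh(A+B)\cosh C. \tag{10}$$
In the hyperbolic plane, (10) is an equality. So (10) says that $\rho(p,z)$ is at most the corresponding distance in the comparison triangle, which is the CAT(−1) condition [BH, II.1.7].

Consider, for angles $\varphi_1,\varphi_2$, the inequalities
$$\begin{aligned}\cosh\rho(x,z)&\ge\cosh A\cosh C-\cos\varphi_1\sinh A\sinh C,\\ \cosh\rho(y,z)&\ge\cosh B\cosh C-\cos\varphi_2\sinh B\sinh C.\end{aligned} \tag{11}$$
Multiplying them by $\sinh B$ and $\sinh A$ and adding gives (10), up to the error $(\cos\varphi_1+\cos\varphi_2)\sinh A\sinh B\sinh C$. It therefore suffices to satisfy (11) with $\varphi_1+\varphi_2$ arbitrarily close to $\pi$.

If $p$ lies on the side $xz$, then $(\varphi_1,\varphi_2)=(\pi,0)$ works by the triangle inequality. The case of the side $zy$ is symmetric. Otherwise, both sides lie in $\{r\ge t\}$ for all small $t>0$. Let $\theta_1\sinh t$ and $\theta_2\sinh t$ be the $\rho$-lengths of the paths obtained by applying $P_t$ to the sides $xz$ and $zy$.

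*Claim 1: (11) holds whenever $0\le\varphi_i\le\theta_i$.*

Let $\sigma$ be the side $xz$. Choose a Lipschitz function $\theta$ running from $0$ to $\varphi_1$ with $|\theta'|\le|(P_t\circ\sigma)'|_\rho/\sinh t$. In the hyperbolic plane with metric $dr^2+\sinh^2r\,d\theta^2$, the path with polar coordinates $(r\circ\sigma,\theta)$ has length at most $\rho(x,z)$, by (8). Its endpoints are $(A,0)$ and $(C,\varphi_1)$, so the hyperbolic law of cosines gives the first inequality. The second is proved in the same way.

*Claim 2: $\liminf_{t\to0}(\theta_1+\theta_2)\ge\pi$.*

The two projected sides form a path in $\{r=t\}$ from $P_tx$ to $P_ty$. These endpoints lie on the side $xy$, so $\rho(P_tx,P_ty)=2t$. Put $\delta=b(p)t$. By (4), all points of the path are at $Z$-distance $(1+O(t))\delta$ from $p$, and $|P_tx\;P_ty|=(2+O(t))\delta$.

By (1), the midpoint $q=[P_tx,P_ty]_{1/2}$ satisfies $|pq|=o(\delta)$. So the path stays at distance at least $(1-o(1))\delta$ from $q$. By the detour estimate of Section 2, its length in $Z$ is at least $(\pi-o(1))\delta$. Since $b=(1+O(t))b(p)$ along the path, its $\rho$-length is at least $(\pi-o(1))t$. This proves Claim 2.

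Finally, choose $\varphi_i\in[0,\theta_i]$ with $\varphi_1+\varphi_2=\min\{\pi,\theta_1+\theta_2\}$, and let $t\to0$. This proves (10). ∎

## 6. Proof of Theorem A

Since $\kappa\le\omega^2$, the rescaled space $(X,\omega d)$ is CAT(1) [BH, II.1.12]. Rescaling does not change $d'$. So we may assume that $X$ is CAT(1), $R=\pi/2$ and $\omega=1$.

Let $Z$ be the Euclidean cone over $X$. Its points are written $s\cdot x$ with $s\ge0$ and $x\in X$, and its metric is
$$|s\cdot x\;\;t\cdot y|^2=s^2+t^2-2st\cos\min\{d(x,y),\pi\}.$$
It is complete, and it is CAT(0) by Berestovskii's theorem [BH, I.5.9, II.3.14]. For the ray $\gamma(t)=t\cdot o$ we get
$$b(s\cdot x)=s\cos\min\{d(o,x),\pi\},\qquad H=\{s\cdot x: s>0,\ x\in O\}.$$

Identify $O$ with the closed subset $1\cdot O$ of $H$. On it, the metric of $Z$ is $2\sin(d/2)$. This metric is bilipschitz to $d$ and gives paths the same speed as $d$ does.

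We have $|s\cdot x\;\;t\cdot y|^2\ge st\,|1\cdot x\;\;1\cdot y|^2$ and $b(s\cdot x)=s\,b(1\cdot x)$. Hence the retraction $H\to O$, $s\cdot x\mapsto1\cdot x$, sends Lipschitz paths to Lipschitz paths and does not increase their $\rho$-length. Therefore $d'$ is the restriction of $\rho$ to $O$. Since geodesics of $H$ are unique, it also follows that $O$ is convex in $(H,\rho)$.

A closed convex subset of a complete CAT(−1) space is complete and CAT(−1). So Theorem B shows that $(O,d')$ is a complete CAT(−1) space and that $d'$ is locally bilipschitz to $d$. ∎
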